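\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Hypoellipticity of the degenerate complex Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complex Monge--Amp\`ere equation, hypoellipticity, finite type, infinite vanishing}
\subjclass{32W20, 35H10, 35J70, 35B65}

\begin{abstract}
We consider $C^2$ plurisubharmonic solutions of $\det(u_{j\bar k})=f$ in $\C^n$ whose complex Hessian has rank at least $n-1$. For real analytic $f\ge0$ we prove that all such solutions are smooth if and only if the zero set of $f$ contains no complex curve. For smooth $f\ge 0$ we prove smoothness under a finite type condition, at isolated zeros of any order, and across noncharacteristic hypersurfaces on which $f$ vanishes at a rate allowed by the Kusuoka--Stroock condition. Examples show that this rate and the rank condition cannot be relaxed.
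\end{abstract}
\maketitle

\section{Introduction}

Classical solutions of a nonlinear elliptic equation with smooth data are smooth. Whether this survives a loss of ellipticity is the nonlinear form of the problem of hypoellipticity. We study it for the complex Monge--Amp\`ere equation
\begin{equation}\label{MA}
\det(u_{j\bar k})=f\quad\text{in }\Omega\subset\C^n,\qquad n\ge2,
\end{equation}
where $u$ is plurisubharmonic and $f$ is smooth and nonnegative. Where $f>0$, much less than $C^2$ regularity implies smoothness; see \cite{JLZ} and its references. Near zeros of $f$, the a priori estimates of the existence theory \cite{Yau,CKNS,CTW,DPZ} end with second derivatives. We ask which $C^2$ solutions are smooth across the zero set.

The linear theory suggests what to expect. Finite order degeneracy is covered by H\"ormander's theorem \cite{Hor}. Fedi\u{\i} \cite{Fe} showed that $\partial_x^2+f(x)\partial_t^2$ is hypoelliptic however fast $f$ vanishes at an isolated zero. With one more variable there is a threshold: by Kusuoka and Stroock \cite{KS}, for even $f$ increasing in $|x|$, the operator $\partial_x^2+\partial_y^2+f(x)\partial_t^2$ is hypoelliptic exactly when $x\log f(x)\to0$ as $x\to0$. Morimoto \cite{Mo} explained this through a superlogarithmic estimate; see also \cite{Ch,AKR}. For the $\bar\partial$-Neumann problem the corresponding sufficient conditions are the absence of complex curves in a real analytic boundary \cite{Ko1,DF}, Catlin's property (P) \cite{Cat}, and Kohn's superlogarithmic estimate \cite{Ko2}.

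For the real Monge--Amp\`ere equation in the plane, smoothness was proved by Guan \cite{Gu} and Guan and Sawyer \cite{GS} for finite order degeneracies, and by Sawyer and Wheeden \cite{SW} for some of infinite order. In higher dimensions, Rios, Sawyer and Wheeden \cite{RSW1} proved that $C^2$ convex solutions with $n-1$ positive principal curvatures are smooth for a class of right-hand sides comparable to $|x|^{2m}$. All these results rest on the partial Legendre transform, which has no counterpart for general solutions of \eqref{MA}. The paradifferential methods of Xu \cite{Xu} and Zuily \cite{Zu} start from more than four derivatives and need a bracket condition on the linearized operator. For \eqref{MA}, Kallel-Jallouli \cite{KJ} constructed solutions close to a given approximate one. We know of no earlier theorem giving smoothness of $C^2$ solutions of \eqref{MA} at zeros of $f$, even for $f=|x|^2$.

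We call $u$ an \emph{admissible solution} if it is a $C^2$ plurisubharmonic solution of \eqref{MA} and $(u_{j\bar k})$ has rank at least $n-1$ at every point. For $n=2$ the rank condition says that $\Delta u>0$. We use three further notions.
\begin{itemize}
\item The function $f$ has \emph{finite type} at $p$ if there are a bounded neighborhood $U$ of $p$, a constant $c>0$ and an integer $\nu\ge1$ such that
\begin{equation}\label{type}
\sup_{\D}f\circ\gamma\ge c\,|\gamma'(0)|^{\nu}\quad\text{for every holomorphic }\gamma:\D\to U .
\end{equation}
Here $\D$ is the unit disc. This holds in particular if $f(p)>0$.
\item A real hypersurface $S$ is \emph{noncharacteristic} at $p\in S$ if the kernel of the complex Hessian of $u$ at $p$ contains no complex line tangent to $S$.
\item A compact set $E$ has \emph{property (P)} if for each $N$ there is a smooth function $0\le\lambda\le1$ near $E$ with $(\lambda_{j\bar k})\ge NI$ on $E$.
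\end{itemize}

\begin{thm}[Main theorem]\label{main}
Let $f\in C^\infty(\Omega)$ be nonnegative and let $u$ be an admissible solution of \eqref{MA}. Then $u$ is $C^\infty$ near $p\in\Omega$ in each of the following cases.
\begin{enumerate}
\item[(i)] The function $f$ has finite type at $p$.
\item[(ii)] The point $p$ lies on a smooth real hypersurface $S$, with defining function $\xi$, that is noncharacteristic at $p$. In a neighborhood of $p$ we have $f>0$ off $S$ and
\begin{equation}\label{KS}
\xi\log f\to0\quad\text{uniformly as }\xi\to0 .
\end{equation}
\item[(iii)] The point $p$ lies in a compact set $E\subset\Omega$ with property (P), and $u\in C^\infty(\Omega\setminus E)$.
\end{enumerate}
\end{thm}

For real analytic data we obtain a complete answer.

\begin{thm}\label{analytic}
Let $f\ge0$ be real analytic in $\Omega$. Every admissible solution of \eqref{MA} on every open subset of $\Omega$ is $C^\infty$ if and only if $\{f=0\}$ contains no complex curve.
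\end{thm}

A point has property (P). So by (iii) an admissible solution has no isolated singularities, whatever $f$ is, and it is smooth at an isolated zero of $f$ of any order. Part (ii) applies to Yau's degenerate densities $f=|s|^{2k}e^h$, with $s$ holomorphic and $ds\ne0$. Taking $\xi=\re s$, we see that a $C^2$ plurisubharmonic solution is smooth if its restriction to $\{s=0\}$ has positive definite complex Hessian. Parts (ii) and (iii) extend to the real and complex Hessian equations (Remark \ref{hessian}). The $C^2$ hypothesis is used throughout. We do not decide whether a bounded complex Hessian would suffice, or when the weak solutions of the existence theory are admissible.

The proof has three parts. We first show that $u$ is locally a $C^2$ limit of $C^m$ solutions of the same equation. We then estimate these solutions with a weight whose order varies from point to point. Commuting with the weight costs two logarithms, which a superlogarithmic condition absorbs. Weights of variable order are used in this way for linear operators in \cite{Ch,AKR}. From \cite{AKR} we also take the use of a small support to absorb lower order constants, and of the inequality $|Df|^2\le Cf$ to control derivatives of the degenerate coefficient. Here all of this is done by the maximum principle, and the nonlinear terms are absorbed through small oscillation, as for elliptic systems with quadratic growth \cite{HW}. Finally, we derive the superlogarithmic condition from \eqref{type} by means of stationary discs in the sense of \cite{Le,Se,Do}. The discs produce substitutes for the sections of the real theory \cite{Caf}.

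\subsection{Necessity}

\begin{example}[The rank condition]
The $C^2$ function $u=|x|^{2+2/n}$ solves \eqref{MA} with $f=(1+1/n)^{n+1}|x|^2$, and it is not smooth. More generally, suppose that $u$ is smooth and plurisubharmonic, with rank at most $n-2$ at $p$. In suitable coordinates $u_{1\bar1}$ and $u_{2\bar2}$ vanish at $p$. Being nonnegative, both are $O(|x-p|^2)$, and Hadamard's inequality gives $f=O(|x-p|^4)$. Thus at an isolated zero $p$ with $D^2f(p)\neq0$, a $C^2$ plurisubharmonic solution is smooth if and only if its complex Hessian has rank $n-1$ at $p$.
\end{example}

\begin{example}[The rate \eqref{KS}]\label{exKS}
Take $n=2$; for larger $n$ add $\sum_{j\ge3}|z_j|^2$. Write $z_1=\xi+iy$ and $s=\re z_2$. Let $f=f(\xi)$ be smooth, even, nondecreasing and positive for $\xi>0$, and suppose that \eqref{KS} fails. We transplant the separated solutions of the linear theory \cite{Mo,Ch}.

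There are $c>0$ and $\xi_j\downarrow0$ such that $\tau_j=e^{c/\xi_j}$ satisfies $\tau_j\ge2^j$ and $\tau_j^2f(\xi_j)\le1$. Let $\phi_j$ be the first Dirichlet eigenfunction of $-\partial_\xi^2+16\tau_j^2f$ on $(-1,1)$, with $\phi_j(0)=1$ and eigenvalue $\beta_j^2$. Testing on $(-\xi_j,\xi_j)$ gives $|\beta_j|\le C\log\tau_j$. The function $\phi_j$ is even, and on $(0,1)$ its second derivative changes sign at most once, from negative to positive. Hence $0\le\phi_j\le1$, and $|\phi_j^{(i)}|\le C\tau_j^i$ for $i\le2$. Choose $h_0$ with $h_0''=16f$ and put
\[
h(\xi,y,q)=\frac{q^2}2-h_0(\xi)+\eps\sum_j\tau_j^{-4}e^{\beta_jy}\phi_j(\xi)\cos\tau_jq .
\]
For small $|y|$ and $\eps>0$, this is a $C^2$ solution of $h_{\xi\xi}+h_{yy}+16fh_{qq}=0$ with $h_{qq}\ge1/2$. It is not smooth at $0$, because $h_{qq}(0,0,\cdot)$ is even and $q^{-2}\sum\tau_j^{-2}(1-\cos\tau_jq)\to\infty$ as $q\to0$.

Define $u(\xi,y,s)=qs-h$, where $s=h_q$. Then $u$ is $C^2$ but not smooth at $0$, $u_{ss}=1/h_{qq}>0$, and
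\[
16\det(u_{j\bar k})=(u_{\xi\xi}+u_{yy})u_{ss}-u_{\xi s}^2-u_{ys}^2=-\frac{h_{\xi\xi}+h_{yy}}{h_{qq}}=16f .
\]
Since $u_{2\bar2}>0$, the solution is admissible and $\{\xi=0\}$ is noncharacteristic.
\end{example}

\begin{example}[Complex curves]\label{excurve}
Let $f\ge0$ be real analytic and vanish on a complex curve. Near a regular point of the curve, choose holomorphic coordinates $(z,w)\in\C\times\C^{n-1}$ in which it is $\{w=0\}$. This multiplies $f$ by a positive analytic factor, and $f=O(|w|^2)$. With $A=(u_{w_j\bar w_k})$ and $b=(u_{w_j\bar z})$, the equation reads
\begin{equation}\label{schur}
u_{z\bar z}=b^*A^{-1}b+f/\det A .
\end{equation}
Put $w=t\vartheta$ with $\vartheta\in S^{2n-3}$, and $u=t^2\phi(z,t,\vartheta)$. The fields $t\partial_{w_j}$ are analytic on $\R\times S^{2n-3}$ and tangent to $\{t=0\}$. So $A$ and $b/t$ are obtained from $\phi$ and $\phi_{\bar z}$ by analytic differential operators in $t\partial_t$ and $\partial_\vartheta$. Also $f/t^2$ is analytic. After division by $t^2$, equation \eqref{schur} is in Cauchy--Kovalevskaya form with respect to $\re z$. Prescribe $\phi=1+t$ and $\partial\phi/\partial\re z=0$ on $\{\re z=0\}$, so that $A=I$ there when $t=0$. By local uniqueness and compactness of the sphere, there is an analytic solution for small $|z|$ and $|t|$.

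The function $u_0=t^2\phi(z,0,\vartheta)$ solves the same problem with initial value $|w|^2$ and with $f$ replaced by its quadratic part in $w$. That problem has a solution which is a real quadratic form in $w$: for such a form both sides of \eqref{schur} are quadratic forms, and the Cauchy--Kovalevskaya theorem applies to the system of coefficients. By uniqueness $u_0$ is this solution. The difference $u-u_0$ is $t^3$ times an analytic function of $(z,t,\vartheta)$, so $u\in C^2$. Since $A>0$, $u$ is admissible. It is not smooth, since $u=|w|^2+|w|^3$ on $\{\re z=0\}$.
\end{example}

\subsection{Outline of the paper}
Section \ref{suff} reduces the sufficiency statements to two theorems on a class of degenerate equations and proves these theorems. Their main tool, a commutator estimate, is established in Section \ref{comm}. Section \ref{discs} treats finite type. The Appendix collects notation and elementary inequalities.

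\section{Proof of sufficiency}\label{suff}

\subsection{The quotient form of the equation}
Let $\Gamma$ be an open convex set of real symmetric $d\times d$ matrices. We consider equations
\begin{equation}\label{F}
F(x,D^2u):=G(D^2u)+f(x)H(D^2u)=0\quad\text{in }\Omega\subset\R^d ,
\end{equation}
with $f\ge0$ smooth, under two assumptions:
\begin{itemize}
\item $G$ is a quotient of polynomials whose denominator has no zero in $\Gamma$; it is concave, and $G'\ge0$, $G'\ne0$ throughout $\Gamma$;
\item $H$ is smooth and $H'>0$ in $\Gamma$.
\end{itemize}
A \emph{solution} is a $C^2$ function with Hessian in $\Gamma$ that satisfies \eqref{F}. The linearized operator at a solution $v$ is $L_v=F_M(x,D^2v)\cdot D^2$.

Let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues of the complex Hessian, and let $2\le k\le n$. Following \cite{GZ}, we write $\sigma_k=f$ in the form \eqref{F} with
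\[
G=\sigma_k/\sigma_{k-1},\qquad H=-1/\sigma_{k-1},\qquad \Gamma=\{\sigma_1>0,\dots,\sigma_{k-1}>0\}.
\]
The quotient $\sigma_k/\sigma_{k-1}$ is concave on this convex cone, by \cite[Theorem 2.5]{HS} for eigenvalues and hence by \cite{Dav} for matrices. Newton's inequalities give $G'\ge0$, and $G'\neq0$ because $G$ is concave and unbounded above. The strict ellipticity of $\sigma_{k-1}$ on the cone gives $H'>0$.

For $k=n$, admissible solutions of \eqref{MA} are solutions of \eqref{F}. In that case
\begin{equation}\label{Lv}
L_v=\sigma_{n-1}^{-1}\sum V^{j\bar k}\partial_j\partial_{\bar k},\qquad L_vv=nf/\sigma_{n-1},
\end{equation}
where $(V^{j\bar k})$ is the cofactor matrix of $(v_{j\bar k})$. The Hermitian coefficient matrix of $L_v$ has trace one. At a zero of $f$ it projects onto the kernel of the complex Hessian.

\subsection{Reduction to two regularity theorems}
Let $u$ be a solution of \eqref{F}.

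\begin{defn}
A compact set $E\subset\Omega$ is \emph{thin} if for each $N$ there is a smooth function $0\le\lambda\le1$ near $E$ with $L_u\lambda\ge N$ on $E$.
\end{defn}

Every point $p$ is thin: take for $\lambda$ a large multiple of $|x-p|^2$.

\begin{defn}\label{superlog}
A point $p$ is \emph{superlogarithmic} if there is $\eps_0>0$ such that the following holds for every sufficiently small ball $B$ centered at $p$, every $N$, and all $\tau\ge\tau_0(B,N)$. For each solution $v$ in $2B$ with $|D^2v-D^2u(p)|\le\eps_0$, there is a continuous $\lambda:\overline B\to[0,1]$ with
\begin{equation}\label{weight}
L_v\lambda+\tau f\ge N\log^2\tau\quad\text{in }B .
\end{equation}
The inequality is meant in the support sense: at each point, $\lambda$ is touched from below by a $C^2$ function that satisfies \eqref{weight} at that point.
\end{defn}

A point where $f>0$ is superlogarithmic, with $\lambda=0$.

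\begin{thm}\label{global}
If $E$ is thin and $u\in C^\infty(\Omega\setminus E)$, then $u\in C^\infty(\Omega)$.
\end{thm}

\begin{thm}\label{local}
If $p$ is superlogarithmic, then for each $j$ the solution $u$ is $C^j$ in some neighborhood of $p$.
\end{thm}

Three lemmas connect these theorems with the hypotheses in the Introduction.

\begin{lem}\label{hyper}
Let $\xi$ be smooth, with $\xi(p)=0$ and $F_M(p,D^2u(p))D\xi(p)\cdot D\xi(p)>0$. Suppose that, near $p$, $f>0$ where $\xi\neq0$ and \eqref{KS} holds. Then $p$ is superlogarithmic.
\end{lem}

\begin{lem}\label{finite}
Let $u$ be an admissible solution of \eqref{MA}. Suppose that $D^2u(0)=D^2|w|^2$ in coordinates $(z,w)\in\C\times\C^{n-1}$, and that $f$ has finite type at $0$. Then $0$ is superlogarithmic.
\end{lem}

\begin{lem}\label{loj}
If $f\ge0$ is real analytic and $\{f=0\}$ contains no complex curve, then $f$ has finite type at every point.
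\end{lem}

\begin{prop}
Theorems \ref{global} and \ref{local} and these lemmas imply Theorems \ref{main} and \ref{analytic}.
\end{prop}

\begin{proof}
The hypotheses (i) and (ii) pass from $p$ to all nearby zeros of $f$. It is therefore enough to prove the conclusion of Theorem \ref{local} at a zero $p$ where one of them holds.

In case (ii), Lemma \ref{hyper} applies by \eqref{Lv}. In case (i), make a complex affine change of coordinates and subtract a pluriharmonic polynomial to reach the normalization of Lemma \ref{finite}. This multiplies $f$ by a positive constant and preserves finite type. In case (iii), $E$ is thin by \eqref{Lv}, and Theorem \ref{global} applies.

Theorem \ref{analytic} follows from (i), Lemma \ref{loj} and Example \ref{excurve}.
\end{proof}

\begin{rem}\label{hessian}
Theorems \ref{global} and \ref{local} and Lemma \ref{hyper} apply to $\sigma_k=f$ for every $2\le k\le n$, and equally when $\sigma_k$ is formed with the real Hessian. In particular, a $C^2$ solution with $\sigma_1,\dots,\sigma_{k-1}>0$ is smooth at every isolated zero of $f$. This includes the real Monge--Amp\`ere equation with an isolated zero of infinite order. Infinite order degeneracy for that equation in dimensions above two is listed as an open problem in \cite{RSW2}.
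\end{rem}

\subsection{Proof of Theorems \ref{global} and \ref{local}}
We first state the two propositions on which the argument depends.

Fix $m\ge3$ and a compact set $\K\subset\Gamma$. Let $g_0,g_1\ge0$ be smooth functions and $M_0$ a smooth symmetric matrix function on a flat torus $\T$. Let $0\le\delta\le1$, and set
\[
\Phi(x,M)=g_0(x)G(M)+g_1(x)H(M)+\delta\tr M .
\]
For a function $v$ of class $C^{m+2}$ on an open subset of $\T$, write
\[
h=\Phi(x,D^2v),\qquad a=\Phi_M(x,D^2v),\qquad L=a\cdot D^2 .
\]
Let $0<\rho\le1$ be a smooth function with $|D\log\rho|\le\Lambda$ and $|D^2\log\rho|\le\Lambda^2$, where $\Lambda\ge1$. Define
\begin{equation}\label{Y}
Y_2=D^2v-M_0,\qquad Y_j=\rho^{j-2}D^jv\quad(3\le j\le m),
\end{equation}
and put $Y'=(Y_3,\dots,Y_m)$ and $Y=(Y_2,Y')$.

\begin{prop}[Commutator estimate]\label{bern}
There are $\kappa,c\in(0,1)$, depending only on $G,H,\K,m$, and a constant $C_0$, depending also on a bound for the $C^m$ norms of $g_0,g_1,M_0$, such that
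\begin{equation}\label{bernstein}
\tfrac12L|Y|^2\ge\sum_{j=2}^m\rho^{j-2}Y_j\cdot D^jh+c\,g_1\rho^{-2}|Y'|^2-C_0\Lambda^2
\end{equation}
at each point where $|Y|\le\kappa$ and $D^2v\in\K$. The condition $D^2v\in\K$ is not needed outside the supports of $g_0$ and $g_1$.
\end{prop}

\begin{prop}[Approximation]\label{approx}
Let $E$ be thin and $m\ge3$. There are a neighborhood $W$ of $E$ and, for small $r>0$, solutions $v_r\in C^m(W)$ of \eqref{F} such that, uniformly on $W$ as $r\to0$,
\begin{equation}\label{vr}
D^j(v_r-u)=o(r^{2-j})\quad(j\le2),\qquad D^jv_r=o(r^{2-j})\quad(3\le j\le m).
\end{equation}
If $u\in C^\infty(\Omega\setminus E)$, then also $v_r-u=O(r^m)$.
\end{prop}

These are proved in Sections \ref{comm} and \ref{secapprox}, respectively.

Under the hypotheses of Theorem \ref{global} we have $v_r-u=O(r^m)$ and $\|v_r\|_{C^m}=O(r^{-m})$. Lemma \ref{sum} gives $u\in C^j$ near $E$ for $j<m/2$. As $m$ is arbitrary, Theorem \ref{global} follows.

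The proof of Theorem \ref{local} takes four steps.

\begin{enumerate}
\item \emph{Choice of the ball.} Fix $m\ge3$. Apply Proposition \ref{approx} with $E=\{p\}$ and with $m+2$ in place of $m$. Cut off $f$ away from $p$ and regard it as a function on a torus. We use Proposition \ref{bern} with
\[
g_0=1,\qquad g_1=f,\qquad \delta=0,\qquad M_0=D^2u(p),
\]
and with $\K\subset\Gamma$ a closed ball about $M_0$. For $v=v_r$ we then have $h=0$ and $L=L_v$ near $p$. Choose a ball $B$ as in Definition \ref{superlog} so small that $2B\subset W$ and, for small $r$, we have $D^2v\in\K$ and $|Y_2|\le\min(\kappa/10,\eps_0)$ on $2B$.

\item \emph{The weight of variable order.} Take $\varphi\in C_0^\infty(B)$ with $0\le\varphi\le1-1/m$ and $\varphi=1-1/m$ near $p$. For $0\le s\le1$ set
\[
\rho(x)=r^{1-s\varphi(x)},\qquad \tau=r^{-1/m}.
\]
Then $\rho\le1/\tau$, and we may take $\Lambda=C\log\tau$. By \eqref{vr}, for small $r$ we have $|Y|<\kappa/2$ on $\overline B$ when $s=0$, and on $\partial B$ for every $s$.

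\item \emph{Absorbing the logarithms.} We claim that for small $r$, uniformly in $s$,
\begin{equation}\label{improve}
\max|Y|\le\kappa\quad\Longrightarrow\quad\max|Y|\le\kappa/\sqrt2 ,
\end{equation}
where the maxima are over $\overline B$. Take $\lambda$ from \eqref{weight}, and let $x$ be a maximum point of $\frac12|Y|^2+\frac{\kappa^2}8\lambda$. Suppose that $|Y(x)|\ge\kappa/2$. Then $x\in B$ and $|Y'(x)|^2\ge\kappa^2/5$. By \eqref{bernstein} and \eqref{weight},
\[
0\ge\frac{c\kappa^2}5\tau^2f(x)-C\log^2\tau+\frac{\kappa^2}8\big(N\log^2\tau-\tau f(x)\big),
\]
with $C$ independent of $N$, $r$ and $s$. This is false if $N>8C/\kappa^2$ and $\tau$ is large. Hence $|Y(x)|<\kappa/2$. It follows that $\frac12|Y|^2\le\frac{\kappa^2}8+\frac{\kappa^2}8$ everywhere, which is \eqref{improve}.

\item \emph{Conclusion.} The quantity $\max|Y|$ is continuous in $s$, so \eqref{improve} gives $|Y|\le\kappa$ at $s=1$. On a closed ball about $p$ where $\varphi=1-1/m$, this yields $\|v_r\|_{C^m}=O(r^{-1})$. Also $v_r-u=O(r^2)$. By Lemma \ref{sum}, $u$ is $C^j$ near $p$ for $j<2m/3$. Since $m$ is arbitrary, Theorem \ref{local} follows.\qed
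\end{enumerate}

\subsection{Approximation}\label{secapprox}
We prove Proposition \ref{approx} with $m-1$ in place of $m$, for any $m\ge4$. The solutions come from an elliptic regularization on a torus. Away from $E$, a strong penalty ties them to a mollification of $u$.

\begin{enumerate}
\item \emph{The auxiliary equation.} Take an open set with $E\subset\Omega'\Subset\Omega$. Cut off $u$ and $f$ outside a neighborhood of $\overline{\Omega'}$ and regard them as functions on a torus $\T$. Fix $\chi\in C_0^\infty(\Omega')$ with $0\le\chi\le1$ and $\chi=1$ near $E$. Let $\K\subset\Gamma$ be a compact neighborhood of $D^2u(\overline{\Omega'})$.

Take $\kappa$ from Proposition \ref{bern}, and decrease it so that $\K$ contains the $2\kappa$-neighborhood of $D^2u(\overline{\Omega'})$. Choose a smooth $M_0$ with $|M_0-D^2u|\le\kappa/10$ on $\T$. Let $C_0$ be a constant in \eqref{bernstein} that is valid for
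\[
g_0=\theta\chi,\qquad g_1=\theta\chi f,\qquad 0\le\theta\le1 .
\]
Now fix $N\ge1$ with $\kappa^2N/8>C_0+1$. Since $E$ is thin, there are a smooth $\lambda:\T\to[0,1]$, an open set $V\supset E$ on which $\chi=1$, and $\eps_1>0$ such that
\begin{equation}\label{thin}
F_M(x,M)\cdot D^2\lambda(x)\ge N\quad\text{if }x\in V\text{ and }|M-D^2u(x)|\le\eps_1 .
\end{equation}
Choose a smooth $\eta:\T\to[0,1]$ with $\eta=1$ outside $V$ and $\eta=0$ on an open set $W\supset E$. Put $\eta_\theta=1-\theta+\theta\eta$. Let $u_r$ be the mollification of $u$ from Lemma \ref{moll}. For $0<\delta\le r^3$, consider
\begin{equation}\label{pen}
\theta\chi F(x,D^2v)+\delta\Delta v=\delta\Delta u_r+r^{-2}\eta_\theta(v-u_r)\quad\text{on }\T .
\end{equation}

Define $Y$ by \eqref{Y} with $\rho=r$ and $\Lambda=1$. In the next three steps, $v$ is a smooth solution of \eqref{pen} with $|Y|\le\kappa$. In particular $D^2v\in\K$ on $\Omega'$. All $o(\cdot)$ and $O(\cdot)$ terms refer to $r\to0$ and are uniform in $\theta$, $\delta$ and $v$.

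\item \emph{Comparison with $u$.} Let
\[
\eps=\delta+\sup\{|u(x)-u_r(x)|:\eta_\theta(x)>0\}=o(r^2).
\]
We claim that
\begin{equation}\label{C0}
|v-u|\le4\eps .
\end{equation}
Put $\psi=2\eps(2-\lambda)$, and suppose that $v-u-\psi$ has a positive maximum at $x$. At $x$ we have $D^2v\le D^2(u+\psi)$ and $\eta_\theta(v-u_r)\ge\eta_\theta\eps$. Since $F$ is monotone in the Hessian,
\[
r^{-2}\eta_\theta\eps\le\theta\chi F(x,D^2u+D^2\psi)+\delta\Delta(u+\psi-u_r).
\]
The last term is $o(\eps)$. Recall that $F(x,D^2u)=0$ on $\Omega'$. If $x\in V$, then \eqref{thin} gives $F(x,D^2u+D^2\psi)\le-2\eps N$, whence $r^{-2}(1-\theta)+2\theta N\le o(1)$. If $x\notin V$, then $\eta_\theta(x)=1$, whence $r^{-2}\le O(1)$. Both are false for small $r$. The same argument applied to a negative minimum of $v-u+\psi$ completes the proof of \eqref{C0}.

\item \emph{Derivatives of order less than $m$.} The function $w=v-u_r$ satisfies $w=o(r^2)$ and $D^mw=O(r^{2-m})$. By interpolation,
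\begin{equation}\label{lower}
D^jw=o(r^{2-j})\qquad(0\le j<m).
\end{equation}
With Lemma \ref{moll}, this gives $D^2v-D^2u=o(1)$ and $Y_j=o(1)$ for $3\le j<m$. It also gives $r^{m-2}D^mw=Y_m+o(1)$.

\item \emph{Derivatives of order $m$.} In \eqref{bernstein} the function $h$ is now the right-hand side of \eqref{pen}. We differentiate it by the Leibniz rule, using \eqref{lower}. For $2\le j\le m$ we have $r^{j-2}\delta D^j\Delta u_r=o(1)$. The terms of $r^{j-4}D^j(\eta_\theta w)$ with two or more derivatives on $\eta_\theta$ are $o(1)$. By \eqref{glaeser}, those with exactly one derivative on $\eta_\theta$ are at most
\[
o(1)\,r^{-1}|D\eta_\theta|\le o(1)\,r^{-1}\sqrt{\eta_\theta}\le o(1)(r^{-2}\eta_\theta+1).
\]
Therefore
\[
\tfrac12L|Y|^2\ge r^{-2}\eta_\theta\big(|Y_m|^2-o(1)\big)-C_0-o(1).
\]

Let $x$ be a maximum point of $\frac12|Y|^2+\frac{\kappa^2}8\lambda$, and suppose that $|Y(x)|\ge\kappa/2$. By Step 3, $|Y_m(x)|^2\ge\kappa^2/5$ for small $r$. So at $x$,
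\[
0\ge\frac{\kappa^2}6r^{-2}\eta_\theta+\frac{\kappa^2}8L\lambda-C_0-o(1).
\]
If $x\in V$, then $\eta_\theta\ge1-\theta$, and $L\lambda\ge\theta N-o(1)$ by \eqref{thin}. This contradicts the choice of $N$ for small $r$. If $x\notin V$, then $\eta_\theta=1$ and $L\lambda=O(1)$, which is again a contradiction. Hence $|Y(x)|<\kappa/2$, and $|Y|\le\kappa/\sqrt2$ on $\T$.

\item \emph{Continuity method.} Fix a small $r$ and $0<\delta\le r^3$. Let $I$ be the set of $\theta\in[0,1]$ for which \eqref{pen} has a smooth solution with $|Y|\le\kappa$. The solution $v=u_r$ shows that $0\in I$.

The equation is uniformly elliptic, because $a\ge\delta$ times the identity. The bound on $Y$ and \eqref{C0} control $\|v\|_{C^3}$, and the Schauder estimates \cite{GT} then control all derivatives. So $I$ is closed.

The linearization $L-r^{-2}\eta_\theta$ has index zero. It is injective by the strong maximum principle, since $\eta_\theta\ge0$ and $\eta_\theta\not\equiv0$. The implicit function theorem in $C^{m,1/2}(\T)$, Schauder regularity and Step 4 show that $I$ is open. Thus $1\in I$.

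\item \emph{Removing the regularization.} Take $\theta=1$ and let $\delta\to0$. A subsequence converges in $C^{m-1}(\T)$ to a function $v_r$. On $W$ we have $\chi=1$ and $\eta=0$, so $v_r$ solves \eqref{F} there. The bounds \eqref{vr} up to order $m-1$ follow from \eqref{lower} and Lemma \ref{moll}. Finally, \eqref{C0} gives
\[
|v_r-u|\le4\sup_{\T\setminus W}|u-u_r|,
\]
which is $O(r^m)$ if $u$ is smooth outside $E$.\qed
\end{enumerate}

\subsection{Weights near a hypersurface}
\begin{proof}[Proof of Lemma \ref{hyper}]
Take $\eps_0$ and $B$ so small that the coefficient matrices $a$ of the operators $L_v$ in Definition \ref{superlog} are uniformly bounded and satisfy $|\nabla_a\xi|^2\ge c>0$ on $B$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $t^2/2$ for $|t|\le1$ and constant for $|t|\ge2$. Given $\eps>0$, put
\[
\ell=\eps/\log\tau,\qquad \lambda=\zeta(\xi/\ell),
\]
and let $\tau$ be large.

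Where $|\xi|\le\ell$, we have
\[
L_v\lambda=\ell^{-2}\big(|\nabla_a\xi|^2+\xi L_v\xi\big)\ge\tfrac c2\,\eps^{-2}\log^2\tau .
\]
Where $|\xi|\ge\ell$, we have $L_v\lambda\ge-C\ell^{-2}$. By \eqref{KS} there is $t_\eps>0$ such that $|\xi|\log(1/f)\le\eps/2$ for $0<|\xi|\le t_\eps$, and $f$ has a positive lower bound on $B\cap\{|\xi|\ge t_\eps\}$. Hence $\tau f\ge\sqrt\tau$ where $|\xi|\ge\ell$. Choosing $\eps$ with $c\eps^{-2}/2\ge N$ gives \eqref{weight}.
\end{proof}

\section{Commutators}\label{comm}

Differentiating \eqref{F} produces terms that involve the higher derivatives of $G$. We show that these degenerate in the same directions as $G'$. The nonlinear terms are then quadratic in the degenerate gradient and can be absorbed.

\subsection{Derivatives of the operator}
\begin{lem}\label{structure}
Let $\K\subset\Gamma$ be compact and $l\ge2$. For $M\in\K$,
\[
|G^{(l)}(M)(A_1,\dots,A_l)|\le C\sum_i|A_i|^2_{G'(M)},
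\]
provided that either $l=2$ or all $|A_i|\le1$.
\end{lem}

\begin{proof}
We use one elementary fact. Let $\phi$ be a quotient of polynomials of bounded degree in one variable, whose denominator has bounded coefficients and is bounded away from zero on $[0,t_0]$. Equivalence of norms on polynomials gives
\begin{equation}\label{rational}
|\phi^{(j)}(0)|\le C_j\sup_{[0,t_0]}|\phi| .
\end{equation}
Choose $t_0>0$ so that the closed $2t_0$-neighborhood of $\K$ lies in $\Gamma$.

Let $M$ be within $t_0$ of $\K$, and let $P$ be an orthogonal projection of rank one. The function $\phi(t)=G'(M+tP)\cdot P$ is nonnegative and, by concavity, nonincreasing. So \eqref{rational} gives $|G''(M)(P,P)|\le CG'(M)\cdot P$. Write a symmetric matrix as $A=\sum\alpha_iP_i$ by the spectral theorem. Since $-G''(M)$ is a nonnegative quadratic form,
\[
|G''(M)(A,A)|\le d\sum\alpha_i^2|G''(M)(P_i,P_i)|\le C\,G'(M)\cdot A^2 .
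\]
The Cauchy--Schwarz inequality for the same form gives
\begin{equation}\label{second}
|G''(M)(A_1,A_2)|\le C|A_1|_{G'(M)}|A_2|_{G'(M)} ,
\end{equation}
which settles the case $l=2$.

Now let $M\in\K$ and $|A|\le1$, and put $\psi(t)=G'(M+tA)\cdot A^2$. Since $A^4\le A^2$, \eqref{second} gives
\[
|\psi'(t)|=|G''(M+tA)(A,A^2)|\le C\psi(t).
\]
So $\psi\le C\psi(0)$ on $[0,t_0]$. By \eqref{second} again, $\phi(t)=G''(M+tA)(A,A)$ is bounded by $C\psi(0)$ on $[0,t_0]$. Then \eqref{rational} gives $|G^{(l)}(M)(A,\dots,A)|\le C|A|_{G'(M)}^2$, and polarization completes the proof.
\end{proof}

Return to the operator $\Phi$, and write $\Phi^{(l)}$ for its $l$-th derivative in $M$. The matrix $a=\Phi_M$ satisfies $a\ge g_0G'$ and $a\ge cg_1I$. Hence
\begin{equation}\label{dominate}
g_0|A|_{G'}^2\le|A|_a^2,\qquad g_1|A|^2\le C|A|_a^2 .
\end{equation}
By Lemma \ref{structure} and \eqref{dominate}, for $2\le l\le m$,
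\begin{equation}\label{S0}
|\Phi^{(l)}(A_1,\dots,A_l)|\le C_1\sum|A_i|_a^2\quad\text{if }l=2\text{ or all }|A_i|\le1 .
\end{equation}
Here $C_1$ depends only on $G,H,\K,m$, and not on $g_0,g_1$.

By \eqref{glaeser} we have $|Dg_i|\le C\sqrt{g_i}$. We also have $|G'\cdot A|\le C|A|_{G'}$. Together with Lemma \ref{structure} and \eqref{dominate}, these give, for $1\le l\le m$,
\begin{equation}\label{S1}
|D_x\Phi^{(l)}(A_1,\dots,A_l)|\le C\sum|A_i|_a\quad\text{if }l=1\text{ or all }|A_i|\le1 .
\end{equation}

\subsection{Proof of Proposition \ref{bern}}
We work at a point where $|Y|\le\kappa\le1$. Put
\[
q^2=\sum_{j=2}^m\rho^{2j-4}|\nabla_aD^jv|^2 .
\]
For a multi-index $\alpha$ with $2\le|\alpha|=j\le m$, the chain rule gives $\partial^\alpha h=L\partial^\alpha v+R_\alpha$. Here $\rho^{j-2}R_\alpha$ is a finite sum of terms
\begin{equation}\label{terms}
\rho^{|\beta|-2}\,\partial_x^\beta\Phi^{(l)}(A_1,\dots,A_l),\qquad A_i=\rho^{|\alpha_i|}\partial^{\alpha_i}D^2v ,
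\end{equation}
with $|\beta|+\sum|\alpha_i|=j$ and $|\alpha_i|\ge1$, and with $l\ge2$ if $\beta=0$.

The rows of $\partial^{\alpha_i}D^2v$ are gradients of derivatives of $v$ of order $|\alpha_i|+1\le m$. Therefore
\[
|A_i|_a^2=\rho^{2|\alpha_i|}\sum_k|\nabla_a\partial_k\partial^{\alpha_i}v|^2\le\rho^2q^2 .
\]
Moreover $|A_i|\le|Y|\le1$ if $|\alpha_i|\le m-2$. A factor with $|\alpha_i|=m-1$ can occur only if $\beta=0$ and $l=2$, or if $|\beta|=l=1$. These are exactly the cases in which \eqref{S0} and \eqref{S1} need no bound on $|A_i|$.

Thus \eqref{terms} is at most $mC_1q^2$ if $\beta=0$, at most $Cq$ if $|\beta|=1$, and at most $C$ if $|\beta|\ge2$. When derivatives fall on $\rho^{j-2}$ or on $M_0$, they contribute at most $C(\Lambda q+\Lambda^2)$ to $LY_j$. So
\[
|LY_j-\rho^{j-2}D^jh|\le C_2q^2+C(\Lambda q+\Lambda^2),
\]
where $C_2$ depends only on $G,H,\K,m$. In the same way $|\nabla_aY|\ge q-C\Lambda$.

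Choose $\kappa\le1/(4mC_2)$. Then
\[
\tfrac12L|Y|^2=|\nabla_aY|^2+Y\cdot LY\ge\sum_{j=2}^m\rho^{j-2}Y_j\cdot D^jh+\tfrac14q^2-C_0\Lambda^2 .
\]
Finally, $a\ge cg_1I$ gives
\[
q^2\ge cg_1\sum_{j=2}^{m-1}\rho^{2j-4}|D^{j+1}v|^2=cg_1\rho^{-2}|Y'|^2 ,
\]
and \eqref{bernstein} follows.\qed

\section{Finite type}\label{discs}

We prove Lemma \ref{finite} by building $\lambda$ from the solution itself. By \eqref{Lv}, $L_v(v-P)\le Cf$ for every pluriharmonic $P$. We look for $P$ such that $v-P$ is nonnegative on the boundary of a small cylinder and negative at its center. The value at the center must not be too small, either absolutely or in comparison with the minimum.

\subsection{Rescaling}
Let $\eps_0$ be a small constant depending on $n$, and let $B$ be a small ball about $0$ with $2B\subset U$, where $U$ is as in \eqref{type}. Let $v$ be a solution in $2B$ with $|D^2(v-|w|^2)|\le\eps_0$. It is plurisubharmonic by \eqref{schur}.

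Fix $x_0\in\overline B$ and a small $\ell>0$. Subtract from $v$ its tangent affine function at $x_0$, and replace $v$ and $f$ by $\ell^{-2}v(x_0+\ell\,\cdot)$ and $f(x_0+\ell\,\cdot)$. Write $D_t=\{|z|<t,\ |w|<t\}$ and $L=L_v$. On $\overline{D_1}$, equation \eqref{MA} still holds, and
\[
v=|w|^2+e,\qquad e(0)=0,\qquad De(0)=0,\qquad |D^2e|\le\eps_0 .
\]
By \eqref{glaeser} and \eqref{Lv},
\begin{gather}
f(z,w)\le2f(z,w')+C\ell^2|w-w'|^2,\label{flip}\\
Lv\le Cf,\qquad L\phi(z)=\alpha\,\phi_{z\bar z}\quad\text{with }\tfrac12\le\alpha\le1 .\label{Lz}
\end{gather}
Below, constants do not depend on $v$, $x_0$ or $\ell$. We denote by $\G_t\phi$ the Green potential of $\phi$, that is, the solution of $-\partial_z\partial_{\bar z}\G_t\phi=\phi$ in $\{|z|<t\}$ with zero boundary values.

\subsection{Stationary discs}
\begin{lem}\label{RH}
For $0<t\le1$ there are maps $\gamma_t,\pi_t$ with values in $\C^{n-1}$, holomorphic in $\{|z|<t\}$ and continuous on its closure, such that
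\[
\gamma_t(0)=0,\qquad |\gamma_t|+|\pi_t|\le C\eps_0t,\qquad \pi_t(z)=v_w(z,\gamma_t(z))\ \text{ for }|z|=t .
\]
Here $C$ depends only on $n$.
\end{lem}

\begin{proof}
By scaling we may take $t=1$. Let $\Pi$ be the projection of $L^2(\partial\D)$ onto the strictly positive frequencies. Consider the set of $\gamma=\Pi\gamma$ whose angular derivative has $L^2$ norm at most $\sqrt{\eps_0}$. It is closed in $L^2$, and its elements satisfy $|\gamma|\le C\sqrt{\eps_0}\le1$. On this set the map
\[
\gamma\mapsto-\Pi\big[e_{\bar w}(z,\gamma(z))\big]
\]
has Lipschitz constant $C\eps_0$ in $L^2$. The angular derivative of each image has norm at most $C\eps_0$. So the map has a fixed point $\gamma$, and $|\gamma|\le C\eps_0$.

Conjugating the fixed point equation shows that $v_w(z,\gamma)=\bar\gamma+e_w(z,\gamma)$ has no negative frequencies. This function and $\gamma$ are continuous, and we take their holomorphic extensions.
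\end{proof}

Let $h_t$ be the harmonic function on $\{|z|<t\}$ with boundary values $v(z,\gamma_t(z))$. Define
\begin{gather*}
\Psi_t=v-2\re\big[\pi_t(z)\cdot(w-\gamma_t(z))\big]-h_t(z),\\
\mu_t=-\Psi_t(0)=h_t(0),\qquad f_t(z)=f(z,\gamma_t(z)).
\end{gather*}
Then $\Psi_t-v$ is pluriharmonic in $D_t$, and
\begin{equation}\label{boundary}
\Psi_t\ge\tfrac12|w-\gamma_t(z)|^2\quad\text{on }\partial D_t .
\end{equation}
Where $|z|=t$, this is Taylor's formula in $w$ at $\gamma_t(z)$. Where $|w|=t$, it holds because $\Psi_t\ge(1-C\eps_0)t^2$.

\begin{lem}\label{depth}
We have $h_t(z)-v(z,\gamma_t(z))\ge\frac12\G_tf_t(z)$. For small $\ell$ we also have $\Psi_t\ge-C\G_tf_t$ in $D_t$.
\end{lem}

\begin{proof}
The function $\partial_z\partial_{\bar z}[v(z,\gamma_t(z))]$ is the Levi form of $v$ on the vector $(1,\gamma_t')$. It is at least the Schur complement $f/\det(v_{w_j\bar w_k})$, hence at least $f_t/2$. The maximum principle gives the first claim.

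For a holomorphic function $g$ we have
\[
i\partial\bar\partial\big(e^{|z|^2}|g|^2\big)\ge e^{|z|^2}|g|^2\,i\,dz\wedge d\bar z .
\]
Therefore the function
\[
\Theta=\Psi_t-\tfrac16e^{|z|^2}|w-\gamma_t|^2+C_3\G_tf_t
\]
satisfies, by \eqref{Lz} and \eqref{flip},
\[
L\Theta\le Cf-\tfrac1{12}|w-\gamma_t|^2-\tfrac12C_3f_t\le0 ,
\]
if $C_3$ is large and $\ell$ is small. By \eqref{boundary}, $\Theta\ge0$ on $\partial D_t$. The weak maximum principle holds for $L$ because $L|z|^2>0$. Hence $\Theta\ge0$ in $D_t$.
\end{proof}

\subsection{Choice of a radius}
\begin{lem}\label{radius}
For small $\ell$ there is $s\in(0,1)$ such that
\[
\mu_s\ge c\,\ell^{2\nu},\qquad \Psi_s\ge-C\ell^{-1/2}\mu_s\quad\text{in }D_s .
\]
\end{lem}

\begin{proof}
We use only the radii $t=4^{-j}$ with $0\le j\le8\nu$. Put $\omega=1/(8\nu)$. By Lemma \ref{depth}, the integral of $f_t$ over $\{|z|<t/2\}$ is at most $C\mu_t$. By the Cauchy estimates for $\gamma_t$, each derivative of $f_t$ is uniformly bounded on that disc. So \eqref{GN} gives
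\begin{equation}\label{supf}
\sup_{|z|\le t/4}f_t\le C\mu_t^{1-\omega}.
\end{equation}
In the original coordinates, the graph of $\gamma_t$ over $\{|z|<t/4\}$ is a holomorphic disc whose derivative at the center has length at least $c\ell$. By \eqref{type}, the left side of \eqref{supf} is at least $c\ell^\nu$. Hence
\[
c\,\ell^{2\nu}\le\mu_t\le C .
\]
Among the $8\nu$ pairs of consecutive radii there is therefore a pair $t$ and $s=t/4$ with
\begin{equation}\label{pigeon}
\mu_s\ge c\,\ell^{1/4}\mu_t .
\end{equation}

We compare the two discs. Since $|\gamma_t|\le s$, we may apply \eqref{boundary} for the radius $s$ at the points $(z,\gamma_t(z))$ with $|z|=s$. Average over this circle. The holomorphic function $\pi_s\cdot(\gamma_t-\gamma_s)$ vanishes at $0$, and $v(z,\gamma_t(z))\le h_t(z)$. We obtain
\[
\frac1{4\pi}\int_0^{2\pi}|\gamma_t-\gamma_s|^2(se^{i\vartheta})\,d\vartheta\le h_t(0)-h_s(0)\le\mu_t .
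\]
It follows that $|\gamma_t-\gamma_s|^2\le C\mu_t(1-|z/s|^2)^{-1}$ for $|z|<s$. The function $(1-|z/s|^2)^{-1}$ has bounded Green potential, as comparison with a multiple of $(1-|z/s|^2)^{1/2}$ shows. Now \eqref{flip}, \eqref{supf} and \eqref{pigeon} give
\[
\G_sf_s\le C(\mu_t^{1-\omega}+\mu_t)\le C\ell^{-1/4}\mu_t\le C\ell^{-1/2}\mu_s .
\]
Lemma \ref{depth} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{finite}]
On $\overline{D_s}$ put
\[
b=\frac\ell2\Big(-\frac{\Psi_s}{\mu_s}+\frac{|z|^2-1}2\Big).
\]
Then $b(0)=\ell/4>0$ and $b\le0$ on $\partial D_s$. By Lemma \ref{radius}, $b\le1$ for small $\ell$. By \eqref{Lz} we have $Lb\ge\ell/8-C\ell^{1-2\nu}f$. In the original coordinates this reads
\[
L_vb\ge\frac1{8\ell}-C\ell^{-2\nu-1}f\quad\text{in }x_0+\ell D_s .
\]
Take $\ell=\tau^{-1/(2\nu+2)}$. For large $\tau$, independently of $v$ and $x_0$, the function $b$ satisfies \eqref{weight} in its cylinder.

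Extend $\max(b,0)$ by zero to a continuous function. Finitely many points $x_0$ can be chosen so that the sets $\{b>0\}$ cover $\overline B$. Let $\lambda$ be the maximum of the corresponding extensions. Then $0<\lambda\le1$ on $\overline B$, and at each point $\lambda$ is touched from below by one of the functions $b$. This is the property required in Definition \ref{superlog}.
\end{proof}

\subsection{Real analytic functions}
We use three known results. The type of a real hypersurface at a point is the supremum of the orders of contact of complex curves with it there, each divided by the multiplicity of the curve.
\begin{enumerate}
\item[(a)] A real analytic hypersurface has finite type at a point if it contains no germ of a complex curve through that point \cite{DA2}.
\item[(b)] If a smooth real hypersurface has finite type at a point, then its type is bounded near that point \cite{DA1}.
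\item[(c)] If $J_1,J_2$ are real analytic near a compact semianalytic set $X$, and $J_2$ vanishes at each zero of $J_1$ in $X$, then $|J_1|\ge c|J_2|^N$ on $X$ for some $c,N>0$. This is the \L ojasiewicz inequality \cite{BM}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{loj}]
Let $f(p)=0$, and consider $\Sigma=\{\re z_0+f(x)=0\}\subset\C^{1+n}$. If $(\gamma_0,\gamma)$ is a holomorphic curve in $\Sigma$ through $(0,p)$, then $f\circ\gamma$ is harmonic, nonnegative and zero at the origin. So $f\circ\gamma\equiv0$, and both $\gamma_0$ and $\gamma$ are constant. By (a) and (b), the type of $\Sigma$ is at most some integer $k$ near $(0,p)$.

Let $U$ be a small ball about $p$, of radius at most $1$. For $x\in\overline U$ and $c_1,\dots,c_k\in\C^n$ with $|c_j|\le1$, let $J(x,c)$ be the squared norm of the $k$-jet at $\zeta=0$ of
\[
f(x+c_1\zeta+\dots+c_k\zeta^k).
\]
If $J=0$ and $c_1\ne0$, then a regular curve has contact of order greater than $k$ with $\Sigma$ at $(0,x)$, which is impossible. By (c), $J\ge c|c_1|^N$.

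Now let $\gamma:\D\to U$ be holomorphic. Its Taylor coefficients $c_j$, $j\ge1$, have norm at most $1$, and $f\circ\gamma$ is uniformly bounded in $C^{k+1}$ on the disc of radius $1/2$. By \eqref{LK},
\[
c|\gamma'(0)|^N\le J\le C\big(\sup f\circ\gamma\big)^{2/(k+1)} .
\]
This gives \eqref{type}.
\end{proof}

\section*{Appendix}

\subsection*{Notation}
We write $D^jv$ for the array of all partial derivatives of order $j$. Arrays carry the Euclidean inner product and norm, so $A\cdot B=\tr AB$ for symmetric matrices. Derivatives such as $G'$ and $F_M$ are identified with symmetric matrices through this product. For a matrix $a\ge0$, a symmetric matrix $A$ and an array of functions $w$, we put
\[
|A|_a^2=a\cdot A^2,\qquad |\nabla_aw|^2=\sum_{i,k}a^{ik}\,\partial_iw\cdot\partial_kw .
\]
Both $|A|_a$ and $|\nabla_aw|$ are seminorms. The letters $c$ and $C$ denote positive constants that may change from line to line.

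\subsection*{Elementary inequalities}
A nonnegative $C^2$ function on a torus satisfies Glaeser's inequality
\begin{equation}\label{glaeser}
|Dg|^2\le2\|D^2g\|_\infty\,g ,
\end{equation}
which follows from Taylor's formula along a line. After a cutoff, it shows that $\sqrt f$ is locally Lipschitz.

On a ball or a torus we have the standard interpolation inequality
\begin{equation}\label{LK}
\|g\|_{C^j}\le C\|g\|_{C^0}^{1-j/m}\|g\|_{C^m}^{j/m}\qquad(0\le j\le m).
\end{equation}
On a disc in the plane we also have
\begin{equation}\label{GN}
\|g\|_{C^0}\le C\|g\|_{L^1}^{m/(m+2)}\|g\|_{C^m}^{2/(m+2)} .
\end{equation}

\begin{lem}\label{sum}
Let $B$ be a closed ball and $\alpha,\beta>0$. Suppose that $\|v_r-u\|_{C^0(B)}=O(r^\alpha)$ and $\|v_r\|_{C^m(B)}=O(r^{-\beta})$ as $r\to0$. Then $u\in C^j(B)$ for $j<m\alpha/(\alpha+\beta)$.
\end{lem}

\begin{proof}
By \eqref{LK}, $\|v_r-v_{r/2}\|_{C^j}=O(r^{\alpha-j(\alpha+\beta)/m})$. This is summable over dyadic $r$.
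\end{proof}

\subsection*{Mollification}
Let $\varrho\in C_0^\infty(\R^d)$ have integral one and vanishing moments of orders $1,\dots,m$, where $m\ge2$. For $u\in C^2(\T)$ put $u_r=u*r^{-d}\varrho(\cdot/r)$.

\begin{lem}\label{moll}
Uniformly on $\T$, we have $D^j(u_r-u)=o(r^{2-j})$ for $j\le2$ and $D^ju_r=o(r^{2-j})$ for $j\ge3$. If $u$ is smooth near a compact set, then $u_r-u=O(r^m)$ on that set.
\end{lem}

\begin{proof}
The mollification reproduces polynomials of degree at most $m$. At a point $x$, subtract from $u$ its Taylor polynomial of degree $2$. The remainder is $o(r^2)$ within distance $Cr$ of $x$, uniformly in $x$. Placing the derivatives on the kernel gives the first two claims. For the last claim, subtract the Taylor polynomial of degree $m-1$.
\end{proof}

\begin{thebibliography}{CKNS}
\bibitem[AKR]{AKR} T. Akhunov, L. Korobenko and C. Rios, \emph{Hypoellipticity without loss of derivatives for Fedi\u{\i}'s type operators}, arXiv preprint, 2017.
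\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem[Caf]{Caf} L. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.
\bibitem[CKNS]{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985), 209--252.
\bibitem[Cat]{Cat} D. Catlin, \emph{Global regularity of the $\bar\partial$-Neumann problem}, Proc. Sympos. Pure Math. 41 (1984), 39--49.
\bibitem[Ch]{Ch} M. Christ, \emph{Hypoellipticity in the infinitely degenerate regime}, in Complex Analysis and Geometry, de Gruyter, 2001, 59--84.
\bibitem[CTW]{CTW} J. Chu, V. Tosatti and B. Weinkove, \emph{$C^{1,1}$ regularity for degenerate complex Monge--Amp\`ere equations and geodesic rays}, arXiv:1707.03660.
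\bibitem[DA1]{DA1} J. P. D'Angelo, \emph{Real hypersurfaces, orders of contact, and applications}, Ann. of Math. 115 (1982), 615--637.
\bibitem[DA2]{DA2} J. P. D'Angelo, \emph{Several Complex Variables and the Geometry of Real Hypersurfaces}, CRC Press, 1993.
\bibitem[Dav]{Dav} C. Davis, \emph{All convex invariant functions of hermitian matrices}, Arch. Math. 8 (1957), 276--278.
\bibitem[DF]{DF} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978), 371--384.
\bibitem[DPZ]{DPZ} S. Dinew, S. Pli\'s and X. Zhang, \emph{Regularity of degenerate Hessian equations}, arXiv:1805.05761.
\bibitem[Do]{Do} S. K. Donaldson, \emph{Holomorphic discs and the complex Monge--Amp\`ere equation}, J. Symplectic Geom. 1 (2002), 171--196.
\bibitem[Fe]{Fe} V. S. Fedi\u{\i}, \emph{On a criterion for hypoellipticity}, Math. USSR Sb. 14 (1971), 15--45.
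\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem[Gu]{Gu} P. Guan, \emph{Regularity of a class of quasilinear degenerate elliptic equations}, Adv. Math. 132 (1997), 24--45.
\bibitem[GS]{GS} P. Guan and E. Sawyer, \emph{Regularity of subelliptic Monge--Amp\`ere equations in the plane}, Trans. Amer. Math. Soc. 361 (2009), 4581--4591.
\bibitem[GZ]{GZ} P. Guan and X. Zhang, \emph{A class of curvature type equations}, arXiv:1909.03645.
\bibitem[HW]{HW} S. Hildebrandt and K.-O. Widman, \emph{Some regularity results for quasilinear elliptic systems of second order}, Math. Z. 142 (1975), 67--86.
\bibitem[H\"or]{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.
\bibitem[HS]{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.
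\bibitem[JLZ]{JLZ} X. Jin, J. Liu and X. Zhang, \emph{Interior regularity of real and complex $k$-Hessian equations}, arXiv:2612.06142.
\bibitem[KJ]{KJ} S. Kallel-Jallouli, \emph{Dirichlet problem for degenerate elliptic complex Monge--Amp\`ere equation}, Electron. J. Differential Equations 2004, no. 48.
\bibitem[Ko1]{Ko1} J. J. Kohn, \emph{Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions}, Acta Math. 142 (1979), 79--122.
\bibitem[Ko2]{Ko2} J. J. Kohn, \emph{Superlogarithmic estimates on pseudoconvex domains and CR manifolds}, Ann. of Math. 156 (2002), 213--248.
\bibitem[KS]{KS} S. Kusuoka and D. Stroock, \emph{Applications of the Malliavin calculus II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 1--76.
\bibitem[Le]{Le} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.
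\bibitem[Mo]{Mo} Y. Morimoto, \emph{A criterion for hypoellipticity of second order differential operators}, Osaka J. Math. 24 (1987), 651--675.
\bibitem[RSW1]{RSW1} C. Rios, E. Sawyer and R. Wheeden, \emph{Regularity of subelliptic Monge--Amp\`ere equations}, Adv. Math. 217 (2008), 967--1026.
\bibitem[RSW2]{RSW2} C. Rios, E. Sawyer and R. Wheeden, \emph{Hypoellipticity for infinitely degenerate quasilinear equations and the Dirichlet problem}, arXiv:1103.3030.
\bibitem[SW]{SW} E. Sawyer and R. Wheeden, \emph{Regularity of degenerate Monge--Amp\`ere and prescribed Gaussian curvature equations in two dimensions}, Potential Anal. 24 (2006), 267--301.
\bibitem[Se]{Se} S. Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. 114 (1992), 495--550.
\bibitem[Xu]{Xu} C.-J. Xu, \emph{Hypoellipticit\'e d'\'equations aux d\'eriv\'ees partielles non lin\'eaires}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (1985), no. 7.
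\bibitem[Yau]{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
\bibitem[Zu]{Zu} C. Zuily, \emph{Sur la r\'egularit\'e des solutions non strictement convexes de l'\'equation de Monge--Amp\`ere r\'eelle}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 15 (1988), 529--554.
\end{thebibliography}

\end{document}
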